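# The Song–Weinkove theorem by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the J-flow converges if and only if the cone condition holds. The uniform estimate, previously obtained by iteration or by the Alexandrov–Bakelman–Pucci (ABP) inequality, follows in a few lines from the positivity of the heat kernel. An optional last section removes the Evans–Krylov theorem as well, leaving only maximum principles and classical linear theory.

## 1. Introduction

Let $M$ be a compact connected complex $n$-manifold with Kähler forms $\omega$ and $\chi_0$. Write $\chi_\phi=\chi_0+\frac{\sqrt{-1}}2\partial\bar\partial\phi$ and $c=[\omega][\chi_0]^{n-1}/[\chi_0]^n$. The J-flow of Donaldson [Do] and Chen [Ch] is
$$\dot\phi=c-\frac{\omega\wedge\chi_\phi^{n-1}}{\chi_\phi^n}.$$

**Theorem** (Song–Weinkove [SW, Theorem 1.1]). *The following are equivalent.*

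*(i) Some Kähler form $\chi'\in[\chi_0]$ satisfies $nc\,\chi'^{\,n-1}-(n-1)\,\omega\wedge\chi'^{\,n-2}>0$.*

*(ii) For every smooth $\phi_0$ with $\chi_{\phi_0}>0$, the J-flow starting at $\phi_0$ exists for all time and converges in $C^\infty$ to the potential of a Kähler form $\chi$ with $\omega\wedge\chi^{n-1}=c\chi^n$.*

*(iii) Some Kähler form $\chi\in[\chi_0]$ satisfies $\omega\wedge\chi^{n-1}=c\chi^n$.*

### Known proofs

The substance is (i)⇒(ii). The maximum principle gives $\operatorname{tr}_\omega\chi_\phi\le Ce^{A(\phi-\inf\phi)}$, and the main difficulty is then to bound $\phi$.

- Song and Weinkove use the Moser iteration of [W1, W2], the Hörmander–Tian exponential integrability theorem, and a sup–inf inequality. They quote long-time existence and the convergence argument from [Ch, W1].
- Fang–Lai–Ma [FLM] and Collins–Székelyhidi [CS] generalized and streamlined the second-order estimate, but still rely on that iteration. Tosatti–Weinkove [TW] removed exponential integrability from the argument and kept the iteration.
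- Székelyhidi [Sz], following Błocki, bounds $\phi$ in the elliptic case by the ABP inequality. Phong–Tô [PT] treat the flow with the parabolic ABP inequality. Sun [Su] uses integral estimates.

All of these obtain higher derivatives from Evans–Krylov theory, which rests on the Krylov–Safonov weak Harnack inequality.

### What is new

1. **The uniform estimate.** The second-order estimate says that $e^{-A(\phi-\min\phi)}$ has Laplacian bounded below. We average this function once against the heat kernel of $\omega$ (Lemma 1). No iteration, Sobolev inequality, ABP inequality or pluripotential theory is needed.
2. **Higher derivatives without Evans–Krylov or Krylov–Safonov.** Section 5 derives them from the *strict* convexity of $X\mapsto\operatorname{tr}X^{-1}$, the maximum principle and Schauder estimates.

To my knowledge both arguments are new. The second-order estimate (Lemma 2) is known, and we include a short proof.

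Sections 2–4 are a complete proof for a reader who accepts the Evans–Krylov theorem, as the earlier proofs do. With Section 5, the only analytic inputs are short-time existence, the weak and strong maximum principles, linear Schauder theory, the $\partial\bar\partial$-lemma, and positivity of the heat kernel. No result about the J-flow is quoted.

## 2. The oscillation lemma

Let $\Delta=g^{k\bar l}\partial_k\partial_{\bar l}$ be the Laplacian of $\omega$.

**Lemma 1.** *Let $A,B>0$. If $f\in C^\infty(M)$ satisfies*
$$-B\le\Delta f\le Be^{A(f-\min f)},$$
*then $\max f-\min f\le C(M,\omega,A,B)$.*

*Proof.* Assume $\min f=f(p)=0$, and let $N=\max f=f(q)$. Put $u=e^{-Af}$ and $w=N-f\ge0$. Then
$$\Delta u\ge-Au\,\Delta f\ge-AB,\qquad \Delta w\le B,\qquad Nu=fu+wu\le \tfrac1A+w.$$
Take $s=1/(2AB)$. Since $\frac{d}{ds}e^{s\Delta}=e^{s\Delta}\Delta$, the first two inequalities give
$$e^{s\Delta}u(p)\ge u(p)-ABs=\tfrac12,\qquad e^{s\Delta}w(q)\le w(q)+Bs=\tfrac1{2A}.$$
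The kernel of $e^{s\Delta}$ is continuous and positive on $M\times M$. Let $\kappa$ be the ratio of its maximum to its minimum. The third inequality now gives
$$\frac N2\le\frac1A+e^{s\Delta}w(p)\le\frac1A+\kappa\, e^{s\Delta}w(q)\le\frac{2+\kappa}{2A}.\qquad\blacksquare$$

## 3. The a priori estimates

Replace $\omega$ by $\omega/(nc)$ and rescale time. With $\chi=\chi_\phi$, the flow becomes
$$\dot\phi=1-\operatorname{tr}_\chi\omega,\qquad\text{and}\qquad\int_M\dot\phi\,\chi^n=0.\tag{1}$$

An $(n-1,n-1)$-form is positive exactly when its restriction to every complex tangent hyperplane $H$ is positive. So the inequality in (i) says that
$$\operatorname{tr}_{\chi'|_H}(\omega|_H)<1\quad\text{for all }H.$$
If $\operatorname{tr}_{\chi'}\omega=1$, this holds, as one sees by extending a $\chi'$-orthonormal basis of $H$. Thus (iii)⇒(i). The implication (ii)⇒(iii) is trivial.

From now on assume (i). Shifting all potentials by a fixed function, we may take $\chi_0=\chi'$. By compactness there is $\delta>0$ with
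$$\operatorname{tr}_{\chi_0|_H}(\omega|_H)\le1-2\delta\quad\text{for all }H.\tag{2}$$

In coordinates, let $X=(\chi_{k\bar l})$ and $G=(g_{k\bar l})$ be the matrices of $\chi$ and $\omega$, so that $\operatorname{tr}_\chi\omega=\operatorname{tr}(X^{-1}G)$. The linearization of (1) is the parabolic operator
$$\Box f=\dot f-\operatorname{tr}\big(X^{-1}GX^{-1}(f_{k\bar l})\big).$$
Hence the flow exists on a maximal interval $[0,T)$. Constants below are independent of time.

Since $\Box\dot\phi=0$, the maximum principle bounds $\dot\phi$. This bounds $\operatorname{tr}_\chi\omega$, so
$$\chi\ge C^{-1}\omega.\tag{3}$$

Integration by parts and telescoping give the usual identity
$$\frac d{dt}\sum_{j=0}^n\int_M(\phi_t-\phi_0)\,\chi^j\wedge\chi_{\phi_0}^{n-j}=(n+1)\int_M\dot\phi\,\chi^n=0.$$
The sum is therefore always zero, so $\phi_t-\phi_0$ vanishes somewhere on $M$. In particular,
$$\max_M\phi_t\ge-C,\qquad\min_M\phi_t\le C.\tag{4}$$

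The next proof uses the test function of [CS] and completes a square as in [SW].

**Lemma 2.** *There are $A,C>0$ such that, for every $\tau<T$,*
$$\chi\le Ce^{A(\phi-m_\tau)}\omega\quad\text{on }M\times[0,\tau],\qquad\text{where } m_\tau=\min_{M\times[0,\tau]}\phi.$$

*Proof.* Maximize $\log|\xi|_\chi^2-A\phi$ over all $t\in[0,\tau]$ and all $\omega$-unit vectors $\xi\in T^{1,0}M$. It suffices to bound $|\xi|^2_\chi$ at the maximum, and we may assume that $t>0$ there.

Choose normal coordinates for $\omega$ at that point, with $X=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $\xi=\partial_1$. The function $\log(\chi_{1\bar1}/g_{1\bar1})-A\phi$ has a local maximum there, so
$$A\,\Box\phi\le\Box\log(\chi_{1\bar1}/g_{1\bar1}).$$

Apply $\partial_1\partial_{\bar1}$ to (1), and put $Y=\partial_1X$. As $\chi$ is closed, at a point where $G=I$ and $dG=0$ we get
$$\Box\chi_{1\bar1}=-\operatorname{tr}(X^{-2}YX^{-1}Y^*)-\operatorname{tr}(X^{-2}Y^*X^{-1}Y)-\operatorname{tr}(X^{-1}\partial_1\partial_{\bar1}G).\tag{5}$$
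The second trace is nonnegative, and the third is bounded by (3). The first equals $\sum_{k,l}|Y_{kl}|^2/(\lambda_k^2\lambda_l)$. Keep only its terms with $l=1$, for which $Y_{k1}=\partial_k\chi_{1\bar1}$. This gives
$$\Box\log\chi_{1\bar1}=\frac{\Box\chi_{1\bar1}}{\lambda_1}+\sum_k\frac{|\partial_k\chi_{1\bar1}|^2}{\lambda_k^2\lambda_1^2}\le C.$$
By (3), $\Box\log g_{1\bar1}$ is bounded too. Hence $A\,\Box\phi\le C_0$, with $C_0>0$ independent of $A$.

Let $a_k=(\chi_0)_{k\bar k}$. Since $a/\lambda^2-2/\lambda\ge-1/a$,
$$\Box\phi=1+\sum_k\Big(\frac{a_k}{\lambda_k^2}-\frac2{\lambda_k}\Big)\ge1-\frac2{\lambda_1}-\sum_{k\ge2}\frac1{a_k}\ge2\delta-\frac2{\lambda_1}.$$
The last step uses (2) for $H=\ker dz^1$, together with the inequality $1/S_{kk}\le(S^{-1})_{kk}$ for the positive matrix $S$ of $\chi_0|_H$. Taking $A=C_0/\delta$ gives $\lambda_1\le2/\delta$. ∎

**Proposition 3.** *On $M\times[0,T)$ we have $|\phi|\le C$ and $C^{-1}\omega\le\chi\le C\omega$.*

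*Proof.* Since $\Delta\phi=\operatorname{tr}_\omega\chi-\operatorname{tr}_\omega\chi_0$, Lemma 2 gives a constant $B$ with
$$-B\le\Delta\phi_t\le Be^{A(\phi_t-m_\tau)}\qquad(t\le\tau<T).$$
Apply Lemma 1 at a time $t\le\tau$ when $\min\phi_t=m_\tau$. With (4), this gives $m_\tau\ge\max\phi_t-C\ge-C'$.

By (4) again, $\min\phi_\tau-m_\tau\le C$. So Lemma 1 applies to $\phi_\tau$ itself, with $Be^{AC}$ in place of $B$. Together with (4) it bounds $|\phi_\tau|$. Lemma 2 and (3) then bound $\chi$. ∎

## 4. Convergence

We use one regularity statement, which does not involve condition (i).

**Proposition 4.** *If a smooth solution of (1) on $M\times[0,T)$ satisfies $|\phi|\le C$ and $C^{-1}\omega\le\chi\le C\omega$, then each derivative of $\phi$ is bounded on $M\times[0,T)$.*

Indeed, $1-\operatorname{tr}(X^{-1}G)$ is smooth, elliptic and concave in $X>0$. For such equations, the parabolic Evans–Krylov theorem turns these bounds into a uniform Hölder bound on $\chi$ ([Kr]; see [Chu, §5] for the complex form). Schauder estimates then bound all derivatives. Section 5 gives an independent proof.

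*Proof of (i)⇒(ii).* If $T$ were finite, Propositions 3 and 4 would extend the flow smoothly to time $T$ with $\chi>0$, and hence beyond $T$. So $T=\infty$. The same bounds show that a subsequence of the translates $\phi_{j+t}$, $t\in[0,1]$, converges smoothly as $j\to\infty$ to a solution $\psi$ of (1).

Since $\Box\dot\phi=0$, the function $\max_M\dot\phi_t$ decreases to a limit $\mu$. Thus $\max_M\dot\psi_t=\mu$ for every $t$, and the strong maximum principle gives $\dot\psi\equiv\mu$. By (1), $\mu=0$. So $\psi$ is independent of $t$, and $\operatorname{tr}_{\chi_\psi}\omega=1$.

The difference $\phi-\psi$ of two solutions satisfies a linear parabolic equation with no zeroth-order term. Hence $\|\phi_t-\psi\|_{C^0}$ is nonincreasing. It tends to zero along a subsequence, so it tends to zero. The derivative bounds upgrade this to convergence in $C^\infty$. ∎

This proves the Theorem.

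## 5. Proposition 4 without Evans–Krylov

We reduce Proposition 4 to a Liouville theorem by a standard blow-up (compare [CJY]). Such Liouville theorems are usually deduced from the Evans–Krylov estimate. We prove this one directly. The device of comparing a solution with an average of its translates is classical [CC, Chapter 6].

For points $z=(x,t)$ and $z'=(x',t')$ of $\mathbb C^n\times\mathbb R$, put
$$d(z,z')=\max(|x-x'|,|t-t'|^{1/2}),\qquad Q_r(z')=\{z: d(z,z')\le r,\ t\le t'\},\qquad Q_r=Q_r(0).$$
We consider smooth local solutions of
$$\dot\phi=1-\operatorname{tr}(X^{-1}G(x)),\qquad X=(\phi_{k\bar l}),\qquad\Lambda^{-1}I\le X,G\le\Lambda I.\tag{6}$$
*Rescaling by $r$ at $z'$* means passing to $r^{-2}\phi(x'+rx,t'+r^2t)$. This preserves the form of (6) and the values of $X$. We write $\nabla$ for spatial derivatives and $|\cdot|$ for the Hilbert–Schmidt norm.

### Two standard lemmas

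**Lemma 5.** *If (6) holds and $|\nabla X|\le 2$ on $Q_1$, then each derivative of $X$ is bounded on $Q_{1/2}$ in terms of $n$, $\Lambda$ and bounds on the derivatives of $G$.*

*Proof.* We have $\dot X=(\dot\phi_{k\bar l})$ with $\dot\phi$ bounded. Mollifying in $x$ at scale $r$ gives $|X(x,t)-X(x,s)|\le C(r+|t-s|/r^2)$ in the interior. So $X$ is uniformly Hölder in space and time.

By the local $\partial\bar\partial$-lemma at $t=0$, we may subtract a time-independent pluriharmonic function so that $\phi$ is uniformly bounded on a smaller cylinder. Since $\operatorname{tr}X$ is bounded, $\nabla\phi$ is bounded in the interior. Now apply the Schauder estimates to $\Box\,\partial_k\phi=-\operatorname{tr}(X^{-1}\partial_kG)$ and to its successive derivatives. ∎

The second lemma is the strong maximum principle for sequences, proved with the usual barrier [Ni].

**Lemma 6.** *Let $\Box_j$ be the operators associated with solutions of (6) on $Q_R$, with $\Lambda$ fixed. Let $u_j\ge0$ be smooth and equicontinuous on $Q_R$, with $\Box_ju_j\ge0$ and $u_j(0)\to0$. Then $u_j\to0$ uniformly on $Q_R$.*

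*Proof.* Otherwise, by equicontinuity, a subsequence satisfies $u_j(\cdot,s)\ge\eta>0$ on a fixed ball $B_r(y)\subset B_R$ at a fixed time $s<0$. Let $b=r^2-|x-ty/s|^2$. On the tube $\{b\ge0,\ s\le t\le0\}$,
$$\Box_j(e^{-Nt}b^2)\le e^{-Nt}\big(-Nb^2+Cb-C^{-1}(r^2-b)\big)\le0$$
for a large $N$ independent of $j$. The maximum principle gives $u_j\ge\eta r^{-4}e^{-N(t-s)}b^2$ on the tube. So $u_j(0)\ge\eta e^{Ns}$, a contradiction. ∎

### The Liouville theorem

**Proposition 7.** *If (6) holds on $\mathbb C^n\times(-\infty,0]$ with $G=I$, then $X$ is constant.*

*Proof.* **Step 1: three auxiliary functions.** For Hermitian matrices $U,V$ between $\Lambda^{-1}I$ and $\Lambda I$, set
$$\mathcal D(U,V)=\operatorname{tr}(V^{-1}-2U^{-1}+U^{-2}V)=\operatorname{tr}\big((U^{-1}-V^{-1})V(U^{-1}-V^{-1})\big).$$
The second expression shows that $\mathcal D(U,V)$ is comparable to $|U-V|^2$.

Let $P$ be a matrix of largest norm in the closure of the range of $X$. Put
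$$w=|P|^2-\operatorname{tr}(PX)\ge\tfrac12|X-P|^2,\qquad D=\mathcal D(P,X).$$
Formula (5), applied in each direction, gives $\Box\operatorname{tr}(SX)\le0$ for every constant matrix $S\ge0$. Also $\Box\operatorname{tr}X^{-1}=-\Box\dot\phi=0$. Hence
$$\Box w\ge0,\qquad\Box D\le0.\tag{7}$$

The operator $\Delta_Pf=\operatorname{tr}(P(f_{k\bar l}))$ is the Laplacian of a constant metric. Let $E\subset B_{1/4}$ be a ball of that metric centred at $0$. Green's formula gives
$$\operatorname*{avg}_{y\in E}f(x+y)-f(x)=\int_EK(y)\,\Delta_Pf(x+y)\,dy,$$
where $K\ge0$ is integrable and has a positive lower bound on $\frac12E$. Define
$$v(x,t)=\int_EK(y)\,w(x+y,t)\,dy=\text{const}+\operatorname*{avg}_{y\in E}\big(\phi(x,t)-\phi(x+y,t)\big).$$
Then $v\ge0$, and $v$ has a modulus of continuity depending only on $K$ and $\Lambda$. In $x$ this follows from the first expression, since $w$ is bounded. In $t$ it follows from the second, since $\dot\phi$ is bounded.

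Write $X_y=X(x+y,t)$. The second expression and (6) give
$$\Box v=\operatorname*{avg}_{y\in E}\mathcal D(X,X_y).$$
Restrict the integral to $\frac12E$ and use $|X-X_y|^2\ge\frac12|X-P|^2-2w(x+y,t)$. We obtain constants $\theta,C_1>0$ with
$$\Box v\ge0,\qquad\Box v\ge\theta D-C_1v.\tag{8}$$

**Step 2: choice of scale.** Suppose that $X$ is not constant. Choose $z_j=(x_j,t_j)$ with $X(z_j)\to P$.

The gradient $\nabla X$ cannot vanish identically for $t\le t_j$. If it did, $X$ would equal a constant $P'$ there, by (6). As in (7), $\mathcal D(P',X)$ is a bounded subsolution, so the maximum principle would give $X=P'$ at later times too.

Therefore the continuous function
$$r\mapsto\max_{z\in Q_r(z_j)}\,(r-d(z,z_j))\,|\nabla X(z)|$$
runs from $0$ to $\infty$, and equals $1$ at some $r_j$. Rescale by $r_j$ at $z_j$. We get solutions with
$$|X_j|\le|P|,\qquad X_j(0)\to P,\qquad\max_{z\in Q_1}\,(1-d(z,0))\,|\nabla X_j(z)|=1.$$

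Let this maximum be attained at $z'$, and put $\sigma=1-d(z',0)$. Then $|\nabla X_j(z')|=1/\sigma$, and $|\nabla X_j|\le2/\sigma$ on $Q_{\sigma/2}(z')$. Lemma 5, rescaled, gives $|\nabla^2X_j|\le C/\sigma^2$ on $Q_{\sigma/4}(z')$. Taylor's formula then yields
$$\operatorname{osc}_{Q_1}X_j\ge\varepsilon_0>0,\quad\text{with $\varepsilon_0$ independent of }j.\tag{9}$$
Also $|\nabla X_j|\le2$ on $Q_{1/2}$, so by Lemma 5 the $X_j$ are equicontinuous on $Q_{1/4}$.

**Step 3: $X_j\to P$ uniformly on $Q_1$.** Define $w_j,D_j,v_j$ from $X_j$, using the same $P$, $E$ and $K$. They satisfy (7) and (8) with the same constants.

Lemma 6 gives $w_j\to0$ uniformly on $Q_{1/4}$, so $v_j(0)\to0$. The $v_j$ are equicontinuous everywhere, so a second use of Lemma 6 gives
$$\eta_j:=\max_{Q_2}v_j\to0.$$

Fix $z_0=(x_0,t_0)\in Q_1$, a number $N>0$, and a common upper bound $C_2$ for the $D_j$. On $Q_1(z_0)\subset Q_2$ consider
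$$\Phi=D_j-Nv_j-C_2\big(|x-x_0|^2+t_0-t\big).$$
On the parabolic boundary, $\Phi\le0$. At a maximum point elsewhere, (7) and (8) give
$$0\le\Box_j\Phi\le-N(\theta D_j-C_1\eta_j)+C,$$
so $\Phi\le D_j\le C\eta_j+C/N$ at that point. In either case,
$$D_j(z_0)=\Phi(z_0)+Nv_j(z_0)\le(N+C)\eta_j+C/N,$$
with $C$ independent of $z_0$, $j$ and $N$. Let $j\to\infty$ and then $N\to\infty$. We find that $X_j\to P$ uniformly on $Q_1$, contradicting (9). ∎

*Proof of Proposition 4.* Suppose that $|\nabla\chi|$, taken with respect to $\omega$, is unbounded. Choose $(x_j,t_j)$ with
$$R_j=|\nabla\chi|(x_j,t_j)=\max_{M\times[0,t_j]}|\nabla\chi|\to\infty.$$
Necessarily $t_j\to T$. In normal coordinates at $x_j$, add a local potential of $\chi_0$ to $\phi$ and rescale by $1/R_j$ at $(x_j,t_j)$.

The resulting solutions of (6) have domains exhausting $\mathbb C^n\times(-\infty,0]$. On each compact set, $G_j\to I$ smoothly and eventually $|\nabla X_j|\le2$. Moreover $|\nabla X_j(0)|\to1$. By Lemma 5, a subsequence of the $X_j$ converges smoothly on compact sets to a nonconstant $X$.

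The limit represents a closed form, so it has a potential on $\mathbb C^n$ at $t=0$. Integrating $\dot\phi=1-\operatorname{tr}X^{-1}$ in time extends this potential to a solution of (6) with $G=I$. This contradicts Proposition 7.

So $\nabla\chi$ is bounded. Lemma 5, on cylinders of a fixed small size, bounds all derivatives of $\chi$. Since $\phi$ is bounded, elliptic estimates for $\Delta$ and equation (1) bound all derivatives of $\phi$. ∎

## References

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloq. Publ. 43, 1995.

[Ch] X. X. Chen, A new parabolic flow in Kähler manifolds, *Comm. Anal. Geom.* 12 (2004).

[Chu] J. Chu, $C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry, *Calc. Var. PDE* 55 (2016); arXiv:1410.3354.

[CJY] T. Collins, A. Jacob, S.-T. Yau, (1,1) forms with specified Lagrangian phase: a priori estimates and algebraic obstructions, arXiv:1508.01934.

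[CS] T. Collins, G. Székelyhidi, Convergence of the J-flow on toric manifolds, *J. Differential Geom.* 107 (2017), 47–81.

[Do] S. K. Donaldson, Moment maps and diffeomorphisms, *Asian J. Math.* 3 (1999).

[FLM] H. Fang, M. Lai, X. Ma, On a class of fully nonlinear flows in Kähler geometry, *J. Reine Angew. Math.* 653 (2011).

[Kr] N. V. Krylov, Boundedly nonhomogeneous elliptic and parabolic equations, *Izv. Akad. Nauk SSSR Ser. Mat.* 46 (1982).

[Ni] L. Nirenberg, A strong maximum principle for parabolic equations, *Comm. Pure Appl. Math.* 6 (1953).

[PT] D. H. Phong, D. T. Tô, Fully non-linear parabolic equations on compact Hermitian manifolds, arXiv:1711.10697.

[SW] J. Song, B. Weinkove, On the convergence and singularities of the J-flow with applications to the Mabuchi energy, *Comm. Pure Appl. Math.* 61 (2008), 210–229.

[Su] W. Sun, The general J-flows, arXiv:1507.08890.

[Sz] G. Székelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds, *J. Differential Geom.* 109 (2018).

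[TW] V. Tosatti, B. Weinkove, Estimates for the complex Monge–Ampère equation on Hermitian and balanced manifolds, arXiv:0909.4496.

[W1] B. Weinkove, Convergence of the J-flow on Kähler surfaces, *Comm. Anal. Geom.* 12 (2004).

[W2] B. Weinkove, On the J-flow in higher dimensions and the lower boundedness of the Mabuchi energy, *J. Differential Geom.* 73 (2006).
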